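# Optimal rates in the distribution-valued heavy-traffic limits for the $G/GI/\infty$ queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the age and residual service time processes of the $G/GI/\infty$ queue approach their distribution-valued diffusion limits. The service time distribution is arbitrary. For renewal arrivals with an exponential moment, the Wasserstein distance has exact order $n^{-1/2}\log n$, uniformly in time and in every weighted Sobolev norm of order $-s<-1$. For $1/2<s\le1$ it is $n^{1/2-s}$ up to logarithms. For any arrival process with a nondegenerate Brownian limit and $s>1$, the distance is at most a constant times that of the arrival process, and the constant does not depend on the service time distribution.

## 1. Introduction

Gaussian approximations for heavily loaded infinite-server queues go back to Iglehart [9] and Borovkov [4]. Krichagina and Puhalskii [11] found the limit of the number in system for arbitrary service times. That limit is usually not Markov, and later work enlarged the state. Decreusefond and Moyal [7] followed the residual service times of the $M/GI/\infty$ queue as a tempered distribution. Pang and Whitt [14] followed ages and residual service times as two-parameter processes, with general service times. Reed and Talreja [15, Theorems 6.5 and 6.9] proved that the age and residual service time processes of the $G/GI/\infty$ queue converge in $\mathbb D([0,T],\mathcal S')$, to Ornstein–Uhlenbeck processes when the arrival limit is Brownian. They assume a smooth hazard rate with all derivatives bounded.

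None of these theorems gives a rate. For exponential service times and Poisson arrivals, rates follow from the strong approximations of Kurtz [12] or from Stein's method [3]. For general service times, the best rate we know of is that of Barbour, Ross and Zheng [1]. It concerns the number in system, requires Hölder conditions, and is at best $n^{-1/20+\chi}$, $\chi>0$, in the Lévy–Prokhorov metric.

Our main result is the optimal rate in the theorems of [15], with no assumption on the service time distribution $F$. Let $d_s$ be the Wasserstein distance between the scaled age and residual service time processes and their limit, taken uniformly in time in a weighted Sobolev norm of order $-s$. Each of these norms is stronger than the topology of $\mathcal S'$. Let $w_n$ be the uniform Wasserstein distance between the scaled arrival process and a nondegenerate Brownian limit. We prove that, for large $n$,

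$$c\,\frac{\log n}{\sqrt n}\ \le\ d_s\ \le\ C\Big(w_n+\frac{\log n}{\sqrt n}\Big),\qquad s>1,$$

with $C$ independent of $F$. For Poisson arrivals, and for renewal arrivals with an exponential moment, the two sides match (Theorem 5.6). In these cases the Lévy–Prokhorov distance is also $O(n^{-1/2}\log n)$, both for the full state and for the number in system. For $1/2<s\le1$ we find the exact exponent $1/2-s$. The upper bounds come from an approximation that holds for every arrival process (Theorem 5.1).

Two limitations should be stated. For $1/2<s\le1$ our bounds differ by a power of $\log n$. Also, unlike [15], we assume that the system starts empty and that the fluid arrival rate has bounded variation and is bounded away from zero.

The benchmark $\log n$ is that of Komlós, Major and Tusnády [10]. Their theorem does not apply directly, because arrival and departure times must be approximated jointly and are dependent in an arbitrary way. Tusnády's bivariate version [16] is for a product measure and loses a logarithm, and the bivariate $\log n$ bound of Cattaneo and Yu [5] is for Lipschitz test functions. We instead shuffle the service times among the arrival epochs, from coarse scales to fine ones, and approximate the resulting martingale scale by scale. Comparing a martingale with a Gaussian one through their covariances is the method of Eldan, Mikulincer and Zhai [8]. We need a version with exponential tails in every direction, which we obtain by symmetrization and the classical device of triangular truncation. Logarithmic lower bounds from short increments go back to Bártfai [2].

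Section 2 sets up the system equations. Section 3 contains two general coupling results, and Section 4 applies them to the shuffling martingale. Section 5 proves the upper and lower bounds. Several technical lemmas are proved in the Appendix.

### 1.1. Technical background

**1.1.1. Preliminaries.** Throughout, $n\ge3$ is real and $\langle x\rangle=(1+x^2)^{1/2}$. Constants $C,c>0$ may depend on $s$ and on the arrival parameters $\lambda,\sigma$ introduced below. They never depend on $n$, and they depend on $F$ only in lower bounds.

We use two strong approximations. By [10], i.i.d. variables $\eta_1,\dots,\eta_N$ with c.d.f. $F$ can be coupled with a Brownian bridge $\beta$ so that, for $r\ge0$ and an absolute constant $C$,

$$\mathbb P\Big(\sup_x\big|\#\{i:\eta_i\le x\}-NF(x)-\sqrt N\beta(F(x))\big|>C(\log N+r)\Big)\le Ce^{-r}.\tag{1.1}$$

Let $\mathcal N$ be a renewal process whose interarrival times are positive, with mean $1$, variance $\sigma^2>0$ and a finite exponential moment. By [6], it can be coupled with a Brownian motion $B$ so that

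$$\mathbb P\Big(\sup_{t\le n}|\mathcal N_t-t-\sigma B_t|>C(\log n+r)\Big)\le Ce^{-r},\tag{1.2}$$

where $C$ depends on the interarrival distribution.

**1.1.2. Sobolev spaces.** Put $\psi_\xi(x)=e^{i\xi x}/(1+x^2)$. For $s>1/2$, let $\mathcal H_{-s}$ be the Hilbert space of $\mu\in\mathcal S'$ with $\mu/(1+x^2)\in H^{-s}(\mathbb R)$, normed by

$$\|\mu\|_{-s}^2=\int\langle\xi\rangle^{-2s}|\langle\mu,\psi_\xi\rangle|^2\,d\xi .$$

The restriction $s>1/2$ is forced, since otherwise point masses have infinite norm. We have

$$|\langle\mu,\varphi\rangle|\le C\|\mu\|_{-s}\|(1+x^2)\varphi\|_{H^s},\qquad \|\mu\|_{-s}\le C\|\mu\|_{H^{-s}}.\tag{1.3}$$

Thus $\|\cdot\|_{-s}$ dominates a multiple of each seminorm of the strong topology of $\mathcal S'$. Reflection, and translations by at most $1$, are uniformly bounded on $\mathcal H_{-s}$. The norm of a pair is the sum of the norms. For two processes we set

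$$d_s(\mathcal Z,\mathcal Z')=\inf\mathbb E\sup_{t\le1}\|\mathcal Z_t-\mathcal Z'_t\|_{-s},$$

the infimum being over all couplings.

## 2. System equations

### 2.1. Ages and residual service times

Let $\bar E_t=\int_0^t\lambda(u)\,du$, where $\lambda$ has bounded variation and $\inf\lambda>0$. By rescaling time and $n$, we take the horizon to be $1$ and $\bar E_1=1$. The inverse $\Theta$ of $\bar E$ is bi-Lipschitz.

The $n$th system starts empty. Its arrival process $E^n$ has epochs $0<\tau_1\le\dots\le\tau_N\le1$. The service times $\eta_i$ are i.i.d., independent of $E^n$, with an arbitrary distribution $F$ on $(0,\infty)$. As in [15], the age and residual service time processes are

$$\mathcal A^n_t=\sum_{\tau_i\le t<\tau_i+\eta_i}\delta_{t-\tau_i},\qquad \mathcal R^n_t=\sum_{\tau_i\le t}\delta_{\tau_i+\eta_i-t}.$$

Write $\mathcal Z^n=(\mathcal A^n,\mathcal R^n)$. For a càdlàg function $e$, define $\Phi e=(\Phi^Ae,\Phi^Re)$ by

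$$\langle\Phi^A_te,\varphi\rangle=\iint_{((t-\eta)^+,t]}\varphi(t-u)\,de_u\,dF(\eta),\qquad \langle\Phi^R_te,\varphi\rangle=\iint_{(0,t]}\varphi(u+\eta-t)\,de_u\,dF(\eta).$$

The inner integrals are defined by integration by parts. The fluid limit is $\Phi\bar E$, and the diffusion scaled processes are

$$\hat E^n=n^{-1/2}(E^n-n\bar E),\qquad \hat{\mathcal Z}^n=n^{-1/2}(\mathcal Z^n-n\Phi\bar E).$$

For a bounded function $g$ of the arrival and departure times, set

$$g^\circ(u,\eta)=g(u,u+\eta)-\int g(u,u+\eta')\,dF(\eta'),\qquad X(g)=\sum_{i\le N}g^\circ(\tau_i,\eta_i).$$

Let $g^A_{t,\psi}(u,v)=\psi(u)\mathbf 1_{(0,t]}(v)$ and $g^R_{t,\psi}(u,v)=\mathbf 1_{(0,t]}(u)\psi(v)$. Functions of $u$ alone have $g^\circ=0$, so

$$\langle\mathcal A^n_t-\Phi^A_tE^n,\varphi\rangle=-X\big(g^A_{t,\varphi(t-\cdot)}\big),\qquad \langle\mathcal R^n_t-\Phi^R_tE^n,\varphi\rangle=X\big(g^R_{t,\varphi(\cdot-t)}\big).\tag{2.1}$$

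### 2.2. The limit process

Let $G$ be the centered Gaussian field, linear in $g$, with

$$\mathbb E\,G(g)^2=n\int_0^1\!\!\int g^\circ(u,\eta)^2\,dF(\eta)\,d\bar E_u$$

for real $g$. Define $\mathcal Y$ by replacing $X$ with $n^{-1/2}G$ on the right-hand sides of (2.1). Its law does not depend on $n$. Both $u$ and $u+\eta$ have bounded densities under $d\bar E\otimes dF$. Hence, for $\bullet\in\{A,R\}$,

$$\mathbb E|G(g^\bullet_{t,\psi})-G(g^\bullet_{t',\psi})|^2\le Cn\|\psi\|_\infty^2|t-t'|.\tag{2.2}$$

By Kolmogorov's criterion, $\mathcal Y$ has continuous paths in $\mathcal H_{-s}^2$.

Given an arrival limit $\hat E$ independent of $\mathcal Y$, the diffusion limit is

$$\hat{\mathcal Z}=(\hat{\mathcal A},\hat{\mathcal R})=\Phi\hat E+\mathcal Y.$$

When the hypotheses of [15] also hold, its components are the limits found there, by uniqueness of weak limits.

### 2.3. Irregularity of the arrivals

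Put $x_i=\bar E_{\tau_i}$, $h_j=2^{-j}$ and $\ell_j=nh_j$. Define

$$\omega_j(x)=\sup\big\{|\#\{i:x_i\in I\}-n|I||:\ I\subset[0,1]\cap[x-h_j,x+h_j]\text{ an interval}\big\}.$$

Let $L$ be the least integer $L\ge\log n$ such that

$$\sum_{j:\ j=0\text{ or }\ell_j\ge L}\omega_j(x)^2/\ell_j\le L\qquad\text{for all }x\in[0,1].\tag{2.3}$$

It follows that

$$|N-n|\le\sqrt{nL},\qquad \#\{i:x_i\in I\}\le2\ell_j\quad\text{if }|I|\le h_j\text{ and }\ell_j\ge L.\tag{2.4}$$

The following crude estimates will let us pass to finitely many test functions.

**Lemma 2.1.** *Fix the arrival times. Let $|\psi|\le1$, $g_t=g^\bullet_{t,\psi}$ and $p\ge2$. Then*

$$\big\|\sup_t|X(g_t)|\big\|_p+\big\|\sup_t|G(g_t)|\big\|_p\le C\sqrt{p(n+N)}.$$

*Over an interval of length at most $n^{-2}$, the oscillations of $X(g_t)$ and $G(g_t)$ have $L^p$ norm at most $C\sqrt{p(L+p)}$.*

*Proof.* See the Appendix. ∎

## 3. Gaussian coupling results

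Let $\mathcal V$ be a finite-dimensional real vector space. A *form* is a nonnegative quadratic form on $\mathcal V$.

**Definition 3.1.** A *joining* of forms $A$ and $B$ is the law of a centered Gaussian pair $(Z,Z')$ of linear functionals on $\mathcal V$ with $\mathbb EZ(g)^2=A(g)$ and $\mathbb EZ'(g)^2=B(g)$. Its *cost* is the form $q(g)=\mathbb E(Z(g)-Z'(g))^2$.

We use three elementary rules.

1. Joinings can be added or averaged, by adding or averaging the covariance matrices of the pairs. The costs add or average likewise.
2. Joinings of $A$ with $B$ and of $B$ with $B'$, of costs $q$ and $q'$, compose to a joining of cost at most $(\sqrt q+\sqrt{q'})^2$. Take the end vectors conditionally independent given the middle one.
3. If $A(g)=\|Tg\|^2$ and $B(g)=\|T'g\|^2$ for linear maps into one Hilbert space, then an isonormal process joins them at cost $\|(T-T')g\|^2$.

The first result joins a random sum of forms to its mean. The cost depends neither on the number of summands nor on the dimension.

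**Proposition 3.2.** *Let $\Lambda$ be a positive definite form, and let $\gamma_1,\dots,\gamma_N\le\Lambda$ be independent random forms. There is a joining of $\Gamma=\sum_i\gamma_i$ with $\mathbb E\Gamma$, depending measurably on $(\gamma_i)$, whose cost satisfies*

$$\mathbb E\exp\Big(\frac{q(g)}{256\,\Lambda(g)}\Big)\le2\qquad\text{for all }g\ne0.$$

*Proof.* Choose coordinates in which $\Lambda=I$, and regard forms as matrices. Let $(\gamma_i')$ be an independent copy of $(\gamma_i)$, with sum $\Gamma'$. Put $M=\Gamma+\Gamma'$ and $D=\Gamma-\Gamma'$. All these matrices vanish on $\ker M$, so we work on the range of $M$.

Let $\Pi_k$ be the spectral projection of $M$ for $[2^k,2^{k+1})$, and set

$$Q_k=\tfrac12\Pi_k+\sum_{k'<k}\Pi_{k'},\qquad S=\sum_kQ_kD\,\Pi_k .$$

Then $S+S^{\mathsf T}=D$. For $0<\theta<1$ let $A_\theta=\Gamma'+\theta D$, so that $A_\theta\ge\min(\theta,1-\theta)M$. Solve $\dot Z_\theta=SA_\theta^{-1}Z_\theta$ with $Z_{1/2}\sim N(0,A_{1/2})$. The covariance of $Z_\theta$ solves the linear equation

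$$\dot\Sigma=SA_\theta^{-1}\Sigma+\Sigma A_\theta^{-1}S^{\mathsf T}.$$

So does $A_\theta$, and therefore $Z_\theta\sim N(0,A_\theta)$. Moreover,

$$\mathbb E\,\dot Z_\theta(g)^2=|A_\theta^{-1/2}S^{\mathsf T}g|^2\le\frac{|M^{-1/2}S^{\mathsf T}g|^2}{\min(\theta,1-\theta)}.$$

The square root of this bound is integrable. Thus $Z_\theta$ has $L^2$ limits at $0$ and $1$, and these join $\Gamma'$ with $\Gamma$ at cost at most $8|M^{-1/2}S^{\mathsf T}g|^2$.

Write $M^{-1/2}S^{\mathsf T}g=\sum_iw_i$, where $w_i=\sum_kM^{-1/2}\Pi_k(\gamma_i-\gamma_i')Q_kg$. Since $0\le\gamma_i,\gamma_i'\le I$,

$$\sum_i(\gamma_i-\gamma_i')^2\le2\sum_i(\gamma_i^2+\gamma_i'^2)\le2M.$$

Consequently

$$\sum_i|w_i|^2\le2\sum_k2^{-k}\langle MQ_kg,Q_kg\rangle\le2\sum_k2^{-k}\sum_{k'\le k}2^{k'+1}|\Pi_{k'}g|^2\le8|g|^2.$$

Exchanging $\gamma_i$ and $\gamma_i'$ preserves $M$ and reverses $w_i$. Hence $\sum_iw_i$ has the law of $\sum_i\epsilon_iw_i$, with independent random signs. For fixed $w_i$, a standard normal vector $\zeta$ and $a=1/(32|g|^2)$,

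$$\mathbb Ee^{a|\sum\epsilon_iw_i|^2}=\mathbb Ee^{\sqrt{2a}\sum\epsilon_i\langle w_i,\zeta\rangle}\le\mathbb Ee^{a\sum\langle w_i,\zeta\rangle^2}\le\Big(1-2a\sum_i|w_i|^2\Big)^{-1/2}\le\sqrt2 .$$

Finally, average the joining over $(\gamma_i')$ and apply Jensen's inequality. ∎

Combining this with a martingale embedding, in the manner of [8], gives a central limit theorem with exponential tails.

**Proposition 3.3.** *Let $U_i$ be independent and uniform on $[-1,1]$. Let $v_i:[-1,1]\to\mathcal V^*$ be $C^1$, with $(v_i'(u)(g))^2\le\Lambda(g)$ for all $u$ and $g$. Then $D=\sum_i(v_i(U_i)-\mathbb Ev_i(U_i))$ can be coupled with a centered Gaussian $Z$ of the same covariance so that*

$$\mathbb Ee^{\theta(D-Z)(g)}\le e^{256\,\theta^2\Lambda(g)}\qquad\text{whenever }512\,\theta^2\Lambda(g)\le1.$$

*Proof.* Write $U_i=\operatorname{erf}(W_i(1)/\sqrt2)$ with independent Brownian motions $W_i$. The map $w\mapsto\operatorname{erf}(w/\sqrt2)$ is $1$-Lipschitz. By the Clark–Ocone formula, $D=D_1$, where $dD_t=\sum_ia_i(t)\,dW_i(t)$, the vector $a_i(t)$ is a function of $W_i(t)$, and $a_i(t)(g)^2\le\Lambda(g)$.

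For each $t$, Proposition 3.2 joins $\Gamma_t=\sum_ia_i(t)^{\otimes2}$ with $\mathbb E\Gamma_t$ at a cost $q_t$. By linear regression, the second vector of this joining is $H_t$ times the first plus $H'_t$ times an independent standard normal vector. With a new Brownian motion $W'$, put

$$Z=\int_0^1H_t\,dD_t+\int_0^1H'_t\,dW'_t .$$

Its bracket is the deterministic matrix $\int_0^1\mathbb E\Gamma_t\,dt$, so $Z$ has the required Gaussian law. The bracket of $(D-Z)(g)$ is $\int_0^1q_t(g)\,dt$. The exponential supermartingale and the Cauchy–Schwarz and Jensen inequalities give

$$\mathbb Ee^{\theta(D-Z)(g)}\le\Big(\mathbb Ee^{2\theta^2\int_0^1q_t(g)dt}\Big)^{1/2}\le2^{256\,\theta^2\Lambda(g)}.\qquad∎$$

## 4. Martingale results

In this section the arrival times are fixed. Fix also $\varepsilon\in(0,1]$ and a finite set $\mathcal G$ of real and imaginary parts of functions $g^\bullet_{t,\psi_\xi}$. Let $\mathcal V$ be the span of $\mathcal G$. To $g\in\mathcal G$ with frequency $\xi$ we attach the number

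$$V=\varepsilon^{-2}\langle\xi\rangle^{1+\varepsilon}.$$

Constants do not depend on $\varepsilon$, $\mathcal G$ or the arrival times. *With high probability* means with probability at least $1-Cn^{-6}$.

We assume $n\ge C_1L$, where $C_1\ge4$ is an absolute constant chosen in Lemma 4.2. Let $J$ be the largest integer with $\ell_J\ge C_1L$. Then $\ell_J\le CL$ and $J\le\log_2n$.

### 4.1. Decomposition by scales

For $g\in\mathcal V$ let $f_\eta(x)=g^\circ(\Theta(x),\eta)$, $x\in[0,1]$. We extend functions on $[0,1]$ to even $2$-periodic functions, by composing with $\varpi(x)=\operatorname{dist}(x,2\mathbb Z)$. With $U$ uniform on $[-1,1]$, define

$$P_jf(x)=\mathbb Ef(x+h_jU),\qquad K_j=P_jP_{j+1}\cdots .$$

Thus $K_j$ is convolution with $h_j^{-1}k(\cdot/h_j)$ for a fixed smooth density $k$ supported in $[-2,2]$. Both $P_0f$ and $K_0f$ equal the constant $\int_0^1f$.

The following are forms in $g$, for $0\le l\le j$:

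$$c_j(x,\eta)=\operatorname{Var}K_{j+1}f_\eta(x+h_jU),\qquad c_{l,j}=P_l\cdots P_{j-1}c_j,\qquad \bar\Gamma_j=n\iint_0^1c_j(x,\eta)\,dx\,dF(\eta).$$

Here $c_{j,j}=c_j$, and $c_{0,j}=\int_0^1c_j\,dx$ for every $j\ge0$. Since $\int_0^1c_j\,dx=\|K_{j+1}f_\eta\|_2^2-\|K_jf_\eta\|_2^2$, telescoping gives

$$\mathbb E\,G(g)^2=n\int(K_0f_\eta)^2\,dF(\eta)+\sum_{j\ge0}\bar\Gamma_j(g).\tag{4.1}$$

The next lemma bounds these forms uniformly in the service time. This uniformity is the reason that $F$ can be arbitrary.

**Lemma 4.1.** *There are positive definite forms $\Lambda_j$ such that, for all $g\in\mathcal V$, $x$, $\eta$ and $l\le j$,*

$$h_j^2\,(K_{j+1}f_\eta)'(x)^2\le\Lambda_j(g),\qquad c_{l,j}(x,\eta)\le2^{l-j}\Lambda_j(g).$$

*Moreover, $\Lambda_j(g)\le CV$ for $g\in\mathcal G$.*

*Proof.* See the Appendix. ∎

### 4.2. Shuffling the service times

Take $N$ particles with i.i.d. marks $\eta_i\sim F$, and independent steps $U_i^j$ that are uniform on $[-1,1]$. Particle $i$ starts at $y_i^0=x_i$. For $0\le j<J$ it first moves to

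$$z_i^{j+1}=\varpi(y_i^j+h_jU_i^j).$$

The particles are then sorted back onto the sites: $y_i^{j+1}=x_k$ if $z_i^{j+1}$ is the $k$th smallest of the new positions.

At the end, customer $k$ receives the mark of the particle at site $k$. The motion is independent of the marks, so the resulting service times are i.i.d. with distribution $F$. Writing $f_i=f_{\eta_i}$, we obtain

$$X(g)=\sum_if_i(y_i^J)=X_*(g)+\sum_{j<J}D_j(g)+R+R',\tag{4.2}$$

where

$$X_*(g)=\sum_iK_0f_i,\qquad D_j(g)=\sum_i\big[K_{j+1}f_i(z_i^{j+1})-K_jf_i(y_i^j)\big],$$

$$R=\sum_i\sum_{j=1}^J\big[K_jf_i(y_i^j)-K_jf_i(z_i^j)\big],\qquad R'=\sum_i(f_i-K_Jf_i)(y_i^J).$$

Let $\mathcal F_j$ be generated by the marks and the steps $U^l$, $l<j$, and let $\mathcal F_{-1}$ be trivial. Given $\mathcal F_j$, the term $D_j$ is centered with covariance

$$\Gamma_j=\sum_ic_j(y_i^j,\eta_i).$$

We first control the relative displacements $\delta_i^j=|y_i^j-z_i^j|/h_j$ caused by sorting.

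**Lemma 4.2.** *For a suitable $C_1$ there is an event $\Omega_0$ of high probability, determined by the steps, on which the following holds. All $\delta_i^j\le1/2$, and there are functions $b_1,\dots,b_J\ge0$ on $[0,1]$ with*

$$\sum_jb_j(x)^2\le CL,\qquad \delta_i^j\le b_j(x)/\sqrt{\ell_j}\quad\text{whenever }|y_i^j-x|\le10h_j.$$

*Proof.* See the Appendix. ∎

On $\Omega_0$ we therefore have

$$\sum_j\delta_i^j\le C\sum_{j\le J}\sqrt{L/\ell_j}\le C,\qquad |y_i^j-y_i^l|\le3h_l\quad(l\le j).\tag{4.3}$$

Fix $g\in\mathcal G$. Then $|f_\eta|\le2$. The function $u\mapsto g(u,u+\eta)$ is the indicator of an interval times a function with derivative at most $C\langle\xi\rangle$. Hence there are measures $m_\eta$ on $[0,1]$, of mass at most $CV$, with

$$|f_\eta(x)-f_\eta(x')|\le m_\eta([x,x']),\qquad 0\le x\le x'\le1.$$

Put $m_i=m_{\eta_i}$, $\bar m=\int m_\eta\,dF(\eta)$ and $I_i^j=[y_i^j-6h_j,y_i^j+6h_j]$. Define

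$$T_i=\sum_{1\le l\le j\le J}\delta_i^l\,\delta_i^j\,m_i(I_i^j).$$

We will repeatedly use the bound

$$|(K_jf)'(x)|\le Ch_j^{-1}\operatorname{osc}\big(f;[x-2h_j,x+2h_j]\big).\tag{4.4}$$

**Lemma 4.3.** *For each $g\in\mathcal G$, with high probability,*

$$\sum_iT_i\le CVL,\qquad |R|+|R'|\le C\sqrt{VL\log n}.$$

*Proof.* Condition on the steps, and work on $\Omega_0$. The $T_i$ are then independent, and $0\le T_i\le CV$ by (4.3).

If $x\in I_i^j$, then $|y_i^l-x|\le9h_l$ for all $l\le j$. By (2.4), at most $C\ell_j$ particles have $x\in I_i^j$. Therefore

$$\sum_i\mathbb ET_i\le C\int\sum_{l\le j}\ell_j\frac{b_l(x)b_j(x)}{\sqrt{\ell_l\ell_j}}\,\bar m(dx)=C\int\sum_{l\le j}2^{(l-j)/2}b_lb_j\,d\bar m\le CVL.$$

Bernstein's inequality and $L\ge\log n$ give the first claim.

Write $R=\sum_iR_i$. The $R_i$ are independent, and they are centered because $\int f_\eta\,dF=0$. By (4.4), the $j$th term of $R_i$ is at most $C\delta_i^j\min(1,m_i(I_i^j))$ in absolute value. Thus $|R_i|\le C$ and $R_i^2\le CT_i$.

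The summands of $R'$ are also independent, centered and bounded. Their total variance is at most

$$C\sum_i\bar m([y_i^J-2h_J,y_i^J+2h_J])\le C\ell_JV\le CVL.$$

Bernstein's inequality gives the second claim. ∎

### 4.3. The Gaussian approximation

We now compare $\Gamma_j$ with $\bar\Gamma_j$. Applying Proposition 3.2 once at each scale would lose a factor of $\log n$ in the total cost. We avoid this by undoing the shuffle one step at a time.

**Proposition 4.4.** *For $j<J$ there is an $\mathcal F_j$-measurable joining of $\Gamma_j$ with $\bar\Gamma_j$, of cost $q_j$, such that for each $g\in\mathcal G$, with high probability,*

$$\sum_{j<J}q_j(g)\le CVL.$$

*Proof.* For $l=j,j-1,\dots,1$ we use the two links

$$\sum_ic_{l,j}(y_i^l,\eta_i)\ \longrightarrow\ \sum_ic_{l,j}(z_i^l,\eta_i)\ \longrightarrow\ \sum_ic_{l-1,j}(y_i^{l-1},\eta_i),$$

of costs $s_{l,j}$ and $q_{l,j}$. We finish with the links

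$$\sum_ic_{0,j}(\eta_i)\ \longrightarrow\ (N/n)\bar\Gamma_j\ \longrightarrow\ \bar\Gamma_j,$$

of costs $q_{0,j}$ and $s_{0,j}$. By composition and the Cauchy–Schwarz inequality,

$$q_j\le C\sum_{l=0}^j2^{(j-l)/2}(q_{l,j}+s_{l,j}).\tag{4.5}$$

*The costs $q_{l,j}$.* Each such link passes from a sum of conditionally independent forms to its conditional mean given $\mathcal F_{l-1}$. The summands are at most $2^{l-j}\Lambda_j$. Proposition 3.2 supplies an $\mathcal F_l$-measurable joining with

$$\mathbb E\big[\exp\big(2^{j-l}q_{l,j}(g)/CV\big)\,\big|\,\mathcal F_{l-1}\big]\le2.$$

By Jensen's inequality, $\zeta_l=\sum_{j\ge l}2^{(j-l)/2}q_{l,j}(g)$ satisfies $\mathbb E[e^{\zeta_l/CV}\mid\mathcal F_{l-1}]\le2$, with a larger $C$. Thus $\mathbb E\exp(\sum_l\zeta_l/CV)\le2^J\le n$. With high probability, then, $\sum_l\zeta_l\le CV\log n$.

*The cost $s_{0,j}$.* Scaling a Gaussian vector gives

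$$s_{0,j}=(\sqrt N-\sqrt n)^2\,\bar\Gamma_j/n\le2^{-j}L\Lambda_j.$$

*The costs $s_{l,j}$, $l\ge1$.* We join the forms particle by particle, using rule 3, and estimate the cost on $\Omega_0$. Abbreviate $y=y_i^l$, $z=z_i^l$, $\delta=\delta_i^l$ and $I=I_i^l$. Let $\Sigma=\sum_{k=l}^{j-1}h_kU^k$, with fresh independent steps, so that $|\Sigma|\le2h_l-2h_j$.

Suppose first that $j-l\le2$. Then $c_{l,j}(y,\eta_i)$ is the squared $L^2$ norm of

$$K_{j+1}f_i(y+\Sigma+h_jU)-K_jf_i(y+\Sigma).$$

By (4.4), replacing $y$ with $z$ changes this variable by at most $C\delta\min(1,m_i(I))$. The cost is at most $C\delta^2m_i(I)$.

Suppose next that $j-l\ge3$. The density $\rho$ of $\Sigma$ then contains three uniform convolution factors of width comparable to $h_l$. So $\rho'$ is Lipschitz with constant $Ch_l^{-3}$. Since $\rho\ge0$, it follows that $\rho'^2\le Ch_l^{-3}\rho$, and $\sqrt\rho$ is Lipschitz with constant $Ch_l^{-3/2}$. Now $c_{l,j}(y,\eta_i)=\int c_j(u,\eta_i)\rho(u-y)\,du$. Rule 3 gives the cost

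$$\int c_j(u,\eta_i)\Big(\sqrt{\rho(u-y)}-\sqrt{\rho(u-z)}\Big)^2du\le C\delta^2h_l^{-1}\int_{|u-y|\le3h_l}c_j(u,\eta_i)\,du.$$

We have $c_j(u,\eta_i)\le4m_i([\varpi(u)-2h_j,\varpi(u)+2h_j])$. By Fubini's theorem, the last integral is at most $Ch_jm_i(I)$.

In both cases,

$$s_{l,j}(g)\le C2^{l-j}\sum_i(\delta_i^l)^2m_i(I_i^l).$$

Summing (4.5) over $j$ now gives

$$\sum_jq_j(g)\le C\Big(\sum_l\zeta_l+VL+\sum_iT_i\Big),$$

and Lemma 4.3 finishes the proof. ∎

We can now assemble the coupling.

**Proposition 4.5.** *The service times and $G$ can be coupled so that, for each $g\in\mathcal G$, with high probability,*

$$|X(g)-G(g)|\le C\sqrt{VL\log n}.$$

*Proof.* Couple the marks with a bridge $\beta$ as in (1.1). For $g\in\mathcal G$, the function $\eta\mapsto K_0f_\eta$ is absolutely continuous with total variation at most $C$. For $g^A$ this holds because, up to a constant, the function is $\int_0^{(t-\eta)^+}\psi_\xi\lambda\,du$. For $g^R$ its derivative is $-\int\psi_\xi(u+\eta)\,d(\lambda\mathbf 1_{(0,t]})(u)$, whose $L^1$ norm is at most $C\|\psi_\xi\|_1$.

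Put

$$Z_*(g)=-\sqrt n\int\beta(F(\eta))\,d(K_0f_\eta).$$

Its variance is the first term of (4.1). Integration by parts, (1.1) and (2.4) show that, with high probability,

$$|X_*(g)-Z_*(g)|\le C\log n+C\sqrt L\,\|\beta\|_\infty\le C\sqrt{L\log n}.$$

For $j=0,\dots,J-1$ in turn, proceed as follows, conditionally on everything constructed so far.

- Apply Proposition 3.3 to $v_i(u)=K_{j+1}f_i(y_i^j+h_ju)$ with $\Lambda=\Lambda_j$, using new Brownian motions. This produces the steps $U^j$ and a vector $Z_j\sim N(0,\Gamma_j)$.
- Draw $\bar Z_j$ given $Z_j$, so that the pair has the joining of Proposition 4.4.

The marks and steps have the joint law prescribed in Section 4.2. Each $\bar Z_j$ has law $N(0,\bar\Gamma_j)$ and is independent of the past. Let $Z_\infty$ be an independent centered Gaussian vector with covariance $\sum_{j\ge J}\bar\Gamma_j$. By (4.1), we may take

$$G=Z_*+\sum_{j<J}\bar Z_j+Z_\infty\quad\text{on }\mathcal V,$$

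and draw the rest of $G$ from its conditional law.

Proposition 3.3 with $\theta=\pm c/\sqrt V$ gives $\mathbb E\exp(\theta\sum_j(D_j-Z_j)(g))\le e^{CJ}$. Hence, with high probability,

$$\Big|\sum_j(D_j-Z_j)(g)\Big|\le C\sqrt V\log n.$$

The variables $(Z_j-\bar Z_j)(g)$ are conditionally centered Gaussian, with predictable variances $q_j(g)$. Therefore

$$\mathbb P\Big(\Big|\sum_j(Z_j-\bar Z_j)(g)\Big|>\sqrt{12v\log n},\ \sum_jq_j(g)\le v\Big)\le2n^{-6},$$

and Proposition 4.4 allows $v=CVL$. Finally, $Z_\infty(g)$ has variance at most $\sum_{j\ge J}\ell_j\Lambda_j(g)\le CVL$. These bounds, (4.2) and Lemma 4.3 prove the claim. ∎

The construction is measurable in the arrival times. Its only nonexplicit ingredient is (1.1), which depends on them only through $N$.

## 5. Diffusion limits

Set

$$\kappa_n=\begin{cases}1,&s>1,\\ n^{1-s}(\log n)^{3/2},&1/2<s\le1.\end{cases}$$

### 5.1. General arrivals

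Our first theorem places no condition on either the arrival process or $F$.

**Theorem 5.1.** *Let $s>1/2$. The $n$th system and $\mathcal Y$ can be constructed on one probability space, with $\mathcal Y$ independent of $E^n$, so that*

$$\mathcal E=\sup_{t\le1}\|\hat{\mathcal Z}^n_t-\Phi_t\hat E^n-\mathcal Y_t\|_{-s}$$

*satisfies*

$$\mathbb P\Big(\mathcal E>C\kappa_n\sqrt{\tfrac{L\log n}{n}}\ \Big|\ E^n\Big)\le Cn^{-2},\qquad \mathbb E[\mathcal E\mid E^n]\le C\kappa_n\sqrt{\tfrac{L\log n}{n}}.$$

*Proof.* Condition on $E^n$. In the couplings below, the conditional law of $G$ is always its prescribed law, which gives the independence. Let

$$\Xi(\xi)=\max_\bullet\sup_t|(X-G)(g^\bullet_{t,\psi_\xi})|,$$

with the supremum over rational $t$. By (2.1) and the boundedness of translations and reflection,

$$\sqrt n\,\mathcal E\le C\Big(\int\langle\xi\rangle^{-2s}\Xi(\xi)^2\,d\xi\Big)^{1/2}.\tag{5.1}$$

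Take $p=2\log n$. If $n<C_1L$, then $n+N\le CL$. In that case both claims hold for any coupling, by Lemma 2.1 and the Minkowski and Markov inequalities.

Suppose that $n\ge C_1L$, so that $N\le2n$. Let $\mathcal G$ correspond to the times $k/\lceil n^2\rceil$ in $[0,1]$ and the frequencies in $n^{-1}\mathbb Z\cap[-n-1,n+1]$. It has at most $Cn^4$ elements. Apply Proposition 4.5 with $\varepsilon=\min(1,s-1)$ if $s>1$, and with $\varepsilon=1/\log n$ otherwise.

For $|\xi|\le n$, let $\Xi_0(\xi)$ be the largest error over the time grid at the nearest grid frequency $\xi'$. With probability at least $1-Cn^{-2}$,

$$\int_{|\xi|\le n}\langle\xi\rangle^{-2s}\Xi_0^2\,d\xi\le CL\log n\cdot\varepsilon^{-2}\int_{|\xi|\le n}\langle\xi\rangle^{1+\varepsilon-2s}\,d\xi\le C\kappa_n^2L\log n.$$

We have $\|\psi_\xi-\psi_{\xi'}\|_\infty\le1/n$. A maximum over $\lceil n^2\rceil$ time cells increases $L^p$ norms by only a bounded factor. Lemma 2.1 therefore gives

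$$\|(\Xi(\xi)-\Xi_0(\xi))^+\|_p\le C\sqrt{L\log n}\quad(|\xi|\le n),\qquad \|\Xi(\xi)\|_p\le C\sqrt{n\log n}\quad(\text{all }\xi).$$

Use the second bound for $|\xi|>n$. By Minkowski's inequality, these remaining terms contribute to (5.1) a variable of $L^p$ norm at most

$$C\sqrt{L\log n}+Cn^{1-s}\sqrt{\log n}\le C\kappa_n\sqrt{L\log n}.$$

Markov's inequality proves the tail bound. The bound on the mean follows, since $\|\mathcal E\|_2\le C$ by Lemma 2.1. ∎

Since $\omega_j\le2\sqrt n\|\hat E^n\|_\infty$, tightness of $\|\hat E^n\|_\infty$ implies $L=O_{\mathbb P}(\sqrt n)$. Under this hypothesis alone, $\mathcal E=O_{\mathbb P}(n^{-1/4}\sqrt{\log n})$ for $s>1$, even if the arrival limit has jumps.

### 5.2. Arrivals with a Brownian limit

From now on $\hat E=\sigma B\circ\bar E$, where $B$ is a standard Brownian motion and $\sigma\ge0$. Let

$$w_n=\inf\mathbb E\|\hat E^n-\hat E\|_\infty,$$

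the infimum being over all couplings. For a given coupling, put $\Delta=\sqrt n\|\hat E^n-\hat E\|_\infty$.

**Lemma 5.2.** *There is a variable $S\ge0$, with $\mathbb P(S>C(\log n+r))\le e^{-r}$ for $r\ge0$, such that*

$$\sqrt{L\log n}\le C(\log n+S+\Delta).$$

*For $s\ge1$ and càdlàg $e$ we have $\sup_t\|\Phi_te\|_{-s}\le C\|e\|_\infty$. For $1/2<s<1$,*

$$\mathbb E\sup_t\|\Phi_t(\hat E^n-\hat E)\|_{-s}\le Cn^{1/2-s}(\mathbb E\Delta+\log n).$$

*Proof.* See the Appendix. ∎

**Theorem 5.3.** *For every $s>1/2$, every $F$ and every arrival process,*

$$d_s(\hat{\mathcal Z}^n,\hat{\mathcal Z})\le C\kappa_n\big(w_n+n^{-1/2}\log n\big),$$

*where $C$ depends only on $s$, $\lambda$ and $\sigma$.*

*Proof.* Choose a coupling with $\mathbb E\Delta\le\sqrt n\,w_n+1$. Given $(E^n,B)$, apply the construction of Theorem 5.1, which uses only $E^n$. Then $\mathcal Y$ is independent of $B$, so $\Phi\hat E+\mathcal Y$ has the law of the limit. Moreover,

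$$\sup_t\|\hat{\mathcal Z}_t^n-\hat{\mathcal Z}_t\|_{-s}\le\mathcal E+\sup_t\|\Phi_t(\hat E^n-\hat E)\|_{-s}.\tag{5.2}$$

Take expectations, and use Theorem 5.1 and Lemma 5.2. ∎

### 5.3. Lower bounds

The lower bounds use only the fact that numbers of customers are nonnegative. They therefore apply to every arrival process. In this subsection constants may depend on $F$.

**Theorem 5.4.** *Let $\sigma>0$ and $s>1/2$, and fix $F$. For large $n$, both $d_s(\hat{\mathcal A}^n,\hat{\mathcal A})$ and $d_s(\hat{\mathcal R}^n,\hat{\mathcal R})$ are at least*

$$c\max\big(n^{-1/2}\log n,\ n^{1/2-s}\big).$$

*Proof.* Let $\mu=d\bar E\otimes dF$. A linear combination of values $\langle\mathcal A^n_t,\varphi\rangle$, or of values $\langle\mathcal R^n_t,\varphi\rangle$, has the form $\sum_if(\tau_i,\eta_i)$. Write $\hat Z^n(f)$ and $\hat Z(f)$ for the same combination of the scaled and limit processes. Then

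$$-\sqrt n\,\hat Z^n(f)\le n\mu(f)\qquad\text{if }f\ge0,\tag{5.3}$$

while

$$\operatorname{Var}\hat Z(f)=\int\Big[\operatorname{Var}_Ff(u,\cdot)+\sigma^2\Big(\int f(u,\cdot)\,dF\Big)^2\Big]d\bar E_u\ge(1\wedge\sigma^2)\,\mu(f^2).\tag{5.4}$$

*The logarithmic bound.* We choose $\psi\in C_c^\infty$ with $0\le\psi\le1$, and a nondecreasing observable whose increment over $(t,t']$ corresponds to a function $f$.

- For the residuals, use $\langle\mathcal R^n_t,\psi(\cdot+t)\rangle$, where $\int\psi(u+\eta)^2d\mu>0$. Then $f=\psi(u+\eta)\mathbf 1_{(t,t']}(u)$.
- For the ages, if $F(1-)>0$, pick $a>0$ with $\mathbb P(a<\eta<1-a)>0$ and $\psi\not\equiv0$ supported in $(0,a)$. Use $-\langle\mathcal A^n_t,\psi(t-\cdot)\rangle$ for $t\in[a,1]$. Then $f=\psi(u)\mathbf 1_{(t,t']}(u+\eta)$.
- For the ages, if $F(1-)=0$, use the number in system, which equals $E^n_t$. Then $f=\mathbf 1_{(t,t']}(u)$.

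Cut the time interval into $K=\lceil n/(\delta\log n)\rceil$ equal pieces, with $\delta>0$ to be chosen. The corresponding functions $f_k$ have disjoint supports, and they satisfy $\mu(f_k^2)\le\mu(f_k)\le C/K$ and $\sum_k\mu(f_k^2)\ge c$. So at least $c'K$ of them have $\mu(f_k^2)\ge c'/K$.

Apply (5.4) to differences $f_k-f_{k'}$. Sudakov's minoration then gives, for large $n$,

$$\mathbb E\max_k\big(-\sqrt n\,\hat Z(f_k)\big)\ge c\sqrt{(n/K)\log K}\ge c\sqrt\delta\,\log n.$$

By (5.3), the same maximum for $\hat Z^n$ is at most $C\delta\log n$. These constants do not depend on $\delta$. For small $\delta$, every coupling therefore has

$$\mathbb E\max_k|\hat Z^n(f_k)-\hat Z(f_k)|\ge cn^{-1/2}\log n,$$

and (1.3) gives the bound.

*The power bound.* We treat the ages; the argument for the residuals is identical. The fluid measure $\nu=\Phi_1^A\bar E$ is nonzero and has a bounded density. Fix a bounded interval of positive $\nu$-measure, and a nonzero $\phi\in C_c^\infty(0,1)$ with $0\le\phi\le1$. Consider the functions $\phi_k(x)=\phi(nx-k)$, $k\in\mathbb Z$, that are supported in this interval.

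We have $\nu(\phi_k)\le C/n$, and $\sum_k\nu(\phi_k^2)$ has a positive limit as $n\to\infty$. So at least $cn$ indices have $\nu(\phi_k^2)\ge c/n$. For each of them, (5.3) gives $\sqrt n\langle\hat{\mathcal A}^n_1,\phi_k\rangle\ge-C$. By (5.4), $\sqrt n\langle\hat{\mathcal A}_1,\phi_k\rangle<-C-1$ with probability at least $c$.

Let $\varphi$ be the sum of those $\phi_k$ for which the latter event occurs. Then $\|(1+x^2)\varphi\|_{H^s}\le Cn^s$, while

$$\sqrt n\,\mathbb E\langle\hat{\mathcal A}^n_1-\hat{\mathcal A}_1,\varphi\rangle\ge cn.$$

The bound follows from (1.3). ∎

**Remark 5.5.** The logarithmic bound uses only translates and reflections of one function in $C_c^\infty$. It therefore holds even for a seminorm of the strong topology of $\mathcal S'$. The third case in its proof shows that $w_n\ge cn^{-1/2}\log n$ when $\sigma>0$. For $s>1$ and large $n$, Theorem 5.3 thus reads $d_s(\hat{\mathcal Z}^n,\hat{\mathcal Z})\le Cw_n$, with $C$ independent of $F$.

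The upper and lower bounds together give our main theorem.

**Theorem 5.6.** *Let $E^n_t=\mathcal N_{n\bar E_t}$, where $\mathcal N$ is a renewal process as in (1.2), and let $F$ be any distribution on $(0,\infty)$. For large $n$,*

$$c\,\frac{\log n}{\sqrt n}\le d_s(\hat{\mathcal Z}^n,\hat{\mathcal Z})\le C\,\frac{\log n}{\sqrt n},\qquad s>1,$$

$$c\,n^{1/2-s}\le d_s(\hat{\mathcal Z}^n,\hat{\mathcal Z})\le C\,n^{1/2-s}(\log n)^{5/2},\qquad 1/2<s\le1.$$

*The same bounds hold for the age and residual service time processes separately. The constant $C$ depends only on $s$, $\lambda$ and the interarrival distribution. For $s>1$ there is also a coupling with*

$$\mathbb P\Big(\sup_{t\le1}\|\hat{\mathcal Z}^n_t-\hat{\mathcal Z}_t\|_{-s}>C\,\frac{\log n}{\sqrt n}\Big)\le\frac Cn .$$

*Proof.* By (1.2) and Brownian scaling, there is a coupling with $\mathbb E\Delta\le C\log n$ and $\mathbb P(\Delta>C\log n)\le C/n$. The bounds on $d_s$ follow from Theorems 5.3 and 5.4. The tail bound follows from (5.2), Theorem 5.1 and Lemma 5.2. ∎

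The number in system is $\langle\mathcal A^n_t,\varphi\rangle$ for any $\varphi\in C_c^\infty$ equal to $1$ on $[0,1]$. It therefore inherits the rate $n^{-1/2}\log n$, in both the uniform Wasserstein and the Lévy–Prokhorov metrics.

## Appendix

We begin with a standard maximal inequality; compare Marcus and Zinn [13].

**Lemma A.1.** *Let $(a_i,\theta_i)$, $i\le N$, be independent pairs with $|a_i|\le1$ and $\theta_i$ real. Let $I$ be an interval, $K_I=\#\{i:\theta_i\in I\}$ and $Y(t)=\sum_ia_i\mathbf 1\{\theta_i\in I,\ \theta_i\le t\}$. For $p\ge2$,*

$$\big\|\sup_t|Y(t)-\mathbb EY(t)|\big\|_p\le C\sqrt{p\min(N,\ \mathbb EK_I+p)}.$$

*Proof.* Symmetrize with independent signs, and condition on the pairs. After ordering the $\theta_i$, the supremum is at most the maximal partial sum of a Rademacher series with $K_I$ bounded terms. The inequalities of Doob and Khintchine bound its $L^p$ norm by $C\sqrt{pK_I}$. Finally, $K_I\le N$, and $\|K_I\|_{p/2}\le C(\mathbb EK_I+p)$ by the Chernoff bound. ∎

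*Proof of Lemma 2.1.* The bounds for $G$ follow from (2.2), Dudley's entropy bound and Gaussian concentration. For $X$, apply Lemma A.1 with $(a_i,\theta_i)$ equal to $(\psi(\tau_i),\tau_i+\eta_i)$ or $(\psi(\tau_i+\eta_i),\tau_i)$.

It remains to bound $\mathbb EK_I$ when $|I|\le n^{-2}$. Every interval of this length contains at most $CL$ arrivals. If $L\le n$, this follows from (2.4) at the largest $j$ with $\ell_j\ge L$. If $L>n$, it follows from $N\le2L$. Averaging over translates of $I$ with respect to $F$ gives $\mathbb EK_I\le CL$ for departure times as well. ∎

*Proof of Lemma 4.1.* Let $w(\alpha,\zeta)=\min(\langle\alpha\rangle,\langle\zeta\rangle)^{1+\varepsilon}$, and let $\hat g$ be the Fourier transform of $g$. With $C_2$ large, define

$$\Lambda_j(g)=\frac{C_2}{\varepsilon h_j}\iint\min(1,h_j|\alpha+\zeta|)^2\,w(\alpha,\zeta)\,|\hat g(\alpha,\zeta)|^2\,d\alpha\,d\zeta .$$

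Write $h=h_j$. Each $g\in\mathcal V$ is a finite sum of products of $L^2$ functions. So, for every $\eta$, the function $u\mapsto g(u,u+\eta)$ has Fourier transform

$$k\mapsto\frac1{2\pi}\int\hat g(k-\zeta,\zeta)e^{i\zeta\eta}\,d\zeta .$$

Also $\int w(k-\zeta,\zeta)^{-1}d\zeta\le C/\varepsilon$. Split the function into parts $f^0$ and $f^1$, with frequencies above and below $1/h$. The Cauchy–Schwarz inequality and Plancherel's theorem give

$$\|f^0\|_2^2+h^2\|(f^1)'\|_2^2\le Ch\Lambda_j(g)/C_2 .$$

Up to a constant, this bound survives restriction to $[0,1]$, composition with $\Theta$, even periodic extension and centering in $\eta$. We may thus write $f_\eta=f^0+f^1$ with the same bound over a period.

In $(K_{j+1}f_\eta)'$, put the derivative on the kernel for $f^0$ and on the function for $f^1$. For large $C_2$, Young's inequality yields

$$h^2\|(K_{j+1}f_\eta)'\|_\infty^2\le\Lambda_j(g),\qquad h\|(K_{j+1}f_\eta)'\|_2^2\le\Lambda_j(g).$$

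The Poincaré inequality on $[-1,1]$ then gives $c_j\le\Lambda_j$ and $\int_0^1c_j\,dx\le h_j\Lambda_j$. Since $\|P_lf\|_\infty\le h_l^{-1}\int_0^1|f|$, we get $c_{l,j}\le2^{l-j}\Lambda_j$.

Now let $g=g^A_{t,\psi_\xi}$. The case of $g^R$ is symmetric, and taking real or imaginary parts does not increase $\Lambda_j$. We have $|\hat g(\alpha,\zeta)|\le Ce^{-|\alpha-\xi|}\langle\zeta\rangle^{-1}$, so it suffices to show that

$$\frac1h\int\min(1,h|\alpha+\zeta|)^2\,w(\alpha,\zeta)\langle\zeta\rangle^{-2}\,d\zeta\le\frac C\varepsilon\langle\alpha\rangle^{1+\varepsilon}.$$

The region $|\zeta|\ge|\alpha|$ contributes at most

$$\langle\alpha\rangle^{1+\varepsilon}h^{-1}\int\min(1,2h|\zeta|)^2\zeta^{-2}\,d\zeta\le C\langle\alpha\rangle^{1+\varepsilon}.$$

On $|\zeta|\le|\alpha|$, use $h^{-1}\min(1,2h|\alpha|)^2\le2|\alpha|$ and $\int_{|\zeta|\le|\alpha|}\langle\zeta\rangle^{\varepsilon-1}d\zeta\le C\varepsilon^{-1}\langle\alpha\rangle^\varepsilon$. ∎

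*Proof of Lemma 4.2.* Let $N_0(u)=\#\{i:x_i\le u\}$ and $N_j(u)=\#\{i:z_i^j\le u\}$ for $j\ge1$. Before each step the particles occupy the same sites, so $N_1,\dots,N_J$ are independent. Put

$$\nu_j(x)=\ell_j^{-1/2}\sup_{|u-x|\le12h_j}|N_j(u)-\mathbb EN_j(u)|.$$

Only particles that begin the step within $14h_j$ of $x$ affect $\nu_j(x)$. By (2.4) there are at most $C\ell_j$ of them, so Lemma A.1 gives $\mathbb Ee^{c\nu_j(x)^2}\le2$. By independence and a union bound, with high probability

$$\sum_j\nu_j(x)^2\le C\log n\qquad\text{for all }x\in h_J\mathbb Z\cap[0,1].$$

This event is $\Omega_0$.

Next, $\mathbb EN_j(u)=\sum_i\phi(x_i)$ with $\phi=P_{j-1}\mathbf 1_{[0,u]}$. On $[0,1]$, the function $\phi-\mathbf 1_{[0,u]}$ has integral zero, vanishes outside $[u-h_{j-1},u+h_{j-1}]$, and has uniformly bounded variation. Integration by parts gives

$$|\mathbb EN_j(u)-N_0(u)|\le C\omega_{j-1}(u).$$

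Let $z=z_i^j$ have rank $k$. Almost surely $N_j(z)=k$, and $y_i^j=x_k$. At most $|k-N_0(z)|$ sites lie strictly between $z$ and $x_k$. Consider the open interval of length $h_j\min(\delta_i^j,1)$ that starts at $z$ and points toward $x_k$. The definition of $\omega_j$ gives

$$\ell_j\min(\delta_i^j,1)\le|N_j(z)-N_0(z)|+\omega_j(z).$$

For $x\in[0,1]$, let $x'$ be a nearest point of $h_J\mathbb Z$, and set

$$b_j(x)=\nu_j(x')+C\ell_j^{-1/2}\omega_{(j-4)^+}(x).$$

Then $\min(\delta_i^j,1)\le b_j(x)/\sqrt{\ell_j}$ whenever $|z-x|\le11h_j$. By (2.3), on $\Omega_0$ we have $\sum_jb_j(x)^2\le C_0L$, with an absolute constant $C_0\ge1$.

Choose $C_1=4C_0$. Taking $x=z$ gives $\delta_i^j\le1/2$. Hence $|y_i^j-x|\le10h_j$ implies $|z-x|\le11h_j$, which proves the lemma. ∎

*Proof of Lemma 5.2.* Extend $B$ to a two-sided Brownian motion. Let $o_j(x)$ be its oscillation on $[x-h_j,x+h_j]$, and put

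$$K=\lfloor\log_2n\rfloor,\qquad S=\sup_{x\in[0,1]}\sum_{j\le K}o_j(x)^2/h_j .$$

Fix $x\in h_K\mathbb Z$, and let $I_j=[x-2h_j,x+2h_j]$. For $l<K$, let $\sqrt{h_l}\,\chi_l$ be the sum of the oscillations of $B$ on the two components of $I_l\setminus I_{l+1}$. Let $\sqrt{h_K}\,\chi_K$ be its oscillation on $I_K$. The $\chi_l$ are independent, $\mathbb Ee^{c\chi_l^2}\le2$, and

$$h_j^{-1/2}\operatorname{osc}(B;I_j)\le\sum_{l\ge j}2^{(j-l)/2}\chi_l .$$

The squares of the left-hand sides therefore sum to at most $C\sum_l\chi_l^2$. A union bound over the grid gives the tail bound for $S$.

Since $\omega_j\le2\Delta+\sigma\sqrt n\,o_j$, the sum in (2.3) is at most $8\Delta^2(1/n+2/L)+2\sigma^2S$ for any trial value $L\ge1$. Hence $L\le C(\log n+S+\Delta+\Delta^2/n)$, which implies the first inequality.

The restriction of $de$ to $(a,b]$ is the distribution $e_b\delta_b-e_a\delta_a+(e\mathbf 1_{(a,b]})'$. Each component of $\Phi_te$ is an average of translates or reflections of such distributions. So

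$$\|\Phi_te\|_{-s}\le C\|e\|_\infty+C\sup_{a,b}\|e\mathbf 1_{(a,b]}\|_{H^{1-s}}.$$

For $s\ge1$ this is at most $C\|e\|_\infty$.

For $\alpha=1-s\in(0,1/2)$, the difference characterization of $H^\alpha$ bounds it by $C(\|e\|_\infty+[e])$, where

$$[e]^2=\int_0^1r^{-1-2\alpha}\int_0^{1-r}|e_{u+r}-e_u|^2\,du\,dr .$$

Take $e=\hat E^n-\hat E$. The range $r\ge1/n$ contributes at most $Cn^{2\alpha-1}\Delta^2$.

Let $m$ be the largest number of arrivals in an interval of length $1/n$. Then $N\le2mn$, and the bound on $\omega_K$ gives $m\le C(1+\Delta+\sqrt S)$. For $r<1/n$,

$$\int|\hat E^n_{u+r}-\hat E^n_u|^2\,du\le\frac Cn\big(mNr+(nr)^2\big)\le C(1+m^2)r,\qquad \mathbb E\int|\hat E_{u+r}-\hat E_u|^2\,du\le Cr.$$

Integrating in $r$ gives $\mathbb E[e]\le Cn^{\alpha-1/2}(\mathbb E\Delta+\log n)$, as required. ∎
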